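\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\hh}{\mathfrak h}
\newcommand{\vE}{v\mathcal E}
\newcommand{\geod}{\gamma_{\mathrm{geod}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\step}{$\blacktriangleright$\ }

\title{A short proof of intermediate geodesic growth\\ in virtually nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bodart's criterion for subexponential geodesic growth in virtually $s$-step nilpotent groups. The case $s\le2$ follows from a lemma on powers, and all other cases reduce to it in a single step. The resulting bound $\exp(n^{s/(s+2)}\log n)$ matches the known one for $s=3$ and improves it for $s\ge4$. We also recover the geodesic growth $\exp(n^{3/5}\log n)$ of the virtually Engel group from an inequality on sums of cubes.
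\end{abstract}

Let $G$ be a group and $S$ a finite set, or multiset, generating $G$ as a monoid. A word $w\in S^*$ has a length $\ell(w)$ and a value $\bar w\in G$. We write $\norm g$ for the least length of a word of value $g$, and call $w$ a \emph{geodesic} when $\ell(w)=\norm{\bar w}$. The \emph{geodesic growth} $\geod(n)$ is the number of geodesics of length at most $n$. As usual, $f\preceq g$ means that $f(n)\le Cg(Cn)$ for some constant $C$, and $f\asymp g$ means $f\preceq g\preceq f$.

Bridson, Burillo, Elder and \v Suni\'c \cite{BBES} asked which groups can have polynomial geodesic growth, and whether intermediate geodesic growth exists. Bishop \cite{Bis} excluded intermediate growth in virtually abelian groups, and Bishop and Elder \cite{BE} found polynomial growth in a virtually Heisenberg group. Bodart \cite{Bod} then gave a criterion covering all virtually nilpotent groups, together with the first example of intermediate growth. We reprove both results.

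\textbf{Setup.} Let $H$ be a finite-index normal subgroup of $G$, nilpotent of step at most $s$. Torsion is allowed. Let $\pi\colon H\to\ZZ^d$ be its abelianization modulo torsion. The finite group $F=G/H$ acts linearly on $\RR^d$ by $g\cdot\pi(h)=\pi(ghg^{-1})$.

A word is a \emph{simple path} if its prefixes, including the empty one, have distinct images in $F$. A \emph{simple cycle} is a non-empty word with value in $H$ whose proper prefixes are simple paths. Each simple cycle $a$ contributes one element
\[ p(a)=\pi(\bar a)/\ell(a) \]
to a finite multiset $A(S)$. The polytope $P=P(S)$ is the convex hull of $F\cdot A(S)$.

\begin{mainthm}\label{thm:crit}
If some facet of $P(S)$ contains two elements of the multiset $A(S)$, then $\geod$ is exponential. Otherwise,
\begin{itemize}
\item for $s\le2$, the function $\geod$ has a polynomial upper bound;
\item for $s\ge3$, we have $\geod(n)\preceq\exp\big(n^{s/(s+2)}\log n\big)$.
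\end{itemize}
\end{mainthm}

This contains \cite[Theorem 1]{Bod}. The exponents $\alpha_s$ obtained there satisfy $\alpha_3=\frac35$ and $\frac1{1-\alpha_s}=\frac1{1-\alpha_{s-1}}+\frac s{s-1}$. For the exponent $\frac s{s+2}$ the corresponding increment is only $\frac12$, so $\frac s{s+2}<\alpha_s$ for all $s\ge4$.

\begin{mainthm}[{\cite[Theorem 4]{Bod}}]\label{thm:inter}
For the generating set $S=\{a,a^{-1},t\}$ of
\[ \vE=\big\langle a,t \;\big|\; t^2=1;\ [a,[a,a^t]]=[a^t,[a,a^t]]\text{ commutes with }a,a^t\big\rangle, \]
we have $\geod(n)\asymp\exp(n^{3/5}\log n)$.
\end{mainthm}

The original proof of the criterion compares three metrics: the word metric of $G$, a weighted word metric on $H$, and Stoll's metric on the Malcev completion. It adapts Stoll's rough isometry theorem \cite{Sto}, and then runs two inductions on $s$. The lower bound for $\vE$ uses winding numbers, an isoperimetric inequality and a case analysis of planar paths. Three observations replace these arguments.
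\begin{itemize}
\item In step $2$, a linear upper bound on word length only has to be tested on powers of letters (Lemma \ref{lem:powers}). We apply this once, after turning each wasteful pair of letters into a new letter of discounted weight.
\item Without any hypothesis on $S$, a geodesic of $G$ splits into $O(n^{s/(s+2)})$ geodesics of the virtually $2$-step quotient, separated by single letters (Proposition \ref{prop:transfer}). No induction on $s$ is needed.
\item In $\vE$, the total variation of the cubed heights along a word controls both the main term and the error term of the relevant invariant (Lemma \ref{lem:cubes}).
\end{itemize}

Several ingredients are borrowed, and we include their proofs. The method of Lemma \ref{lem:powers}, which passes to real exponents and then rounds, is Stoll's \cite{Sto}. Representatives with few factors were applied to geodesic growth in \cite{BE}. From \cite{Bod} we take the loop erasure, the combinatorics of costly pairs, the exponential case, and the zigzag words in $\vE$ with their cubic invariant, whose role goes back to \cite{Sto2}. Shortening a path in a quotient and then correcting its endpoint is also a known technique, see \cite{HL,Bod}. Finally, as reported in \cite[\S2.2]{Bod}, Gianella \cite{Gia} obtained the exponent $\frac s{s+2}$ in an approximation result for words with real exponents. Beyond textbook facts, the only result we quote is Guivarc'h's estimate of word length up to multiplicative constants.

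\textbf{Organization of the paper.} Section \ref{sec:prelim} contains two estimates on word length. Section \ref{sec:gen} relates words to the polytope $P$ and proves the reduction to step $2$. Theorems \ref{thm:crit} and \ref{thm:inter} are proved in Sections \ref{sec:main} and \ref{sec:engel}, and Section \ref{sec:questions} records a question.

\section{Preliminaries}\label{sec:prelim}

Implied constants depend on fixed data such as $G,H,S$, and never on the word or exponent being estimated. We have $\norm{gh}\le\norm g+\norm h$ and $\norm{g^{-1}}=O(\norm g)$. Subwords consist of consecutive letters. We set $[x,y]=x^{-1}y^{-1}xy$ and write $\gamma_j$ for the terms of the lower central series.

\subsection{Guivarc'h's estimate}

The quotient of $H$ by its finite torsion subgroup is a cocompact lattice in a simply connected nilpotent Lie group, with Lie algebra $\hh$. This gives a map $\log\colon H\to\hh$ sending $\gamma_j(H)$ into $\gamma_j(\hh)$. Fix a norm $|\cdot|$ on $\hh$ and subspaces $V_j$ with $\gamma_j(\hh)=V_j\oplus\gamma_{j+1}(\hh)$. Let $\xi_j$ denote the $V_j$-component of $\xi\in\hh$.

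\begin{thm}[{\cite{Gui}, see also \cite[Theorem 2.7]{Bre}}]\label{thm:gui}
For $h\in H$, the ratio of $1+\norm h$ to $1+\max_{1\le j\le s}|(\log h)_j|^{1/j}$ lies between two positive constants.
\end{thm}

The references use a metric on the Lie group. Passing to a cocompact lattice, a finite extension or an asymmetric generating set only affects the constants.

\subsection{The $2$-step nilpotent case}

\begin{lemma}[Testing on powers]\label{lem:powers}
Suppose $s\le2$. Let $Y$ be a finite alphabet, and let $\theta\colon Y^*\to H$ and $\omega\colon Y^*\to(\RR,+)$ be monoid morphisms. If
\[ \norm{\theta(v)}\le\omega(v)+O(1) \]
holds for all powers $v=y^m$ with $y\in Y$ and $m\ge0$, then it holds for all $v\in Y^*$.
\end{lemma}

\begin{proof}
Let $r=|Y|$, and omit $\theta$ from the notation. For a formal product $v=y_1^{m_1}\cdots y_k^{m_k}$ with real exponents, and for letters $x\ne y$, put
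\[ |v|_x=\sum_{y_i=x}m_i,\qquad |v|_{xy}=\sum_{i<j,\ y_i=x,\ y_j=y}m_im_j. \]
Note that $|v|_{xy}+|v|_{yx}=|v|_x|v|_y$. Fix an order on $Y$. When the exponents are integers, sorting the factors shows that the value of $v$ is
\begin{equation}\label{eq:sort}
\prod_x x^{|v|_x}\prod_{x>y}[x,y]^{|v|_{xy}}.
\end{equation}
We rewrite a given $v\in Y^*$ in three steps, none of which changes the totals $|v|_x$.

\step \emph{Gathering.} Fix a letter $x$, and freeze the exponents of the other letters. The $r$ numbers $|v|_x$ and $|v|_{xy}$ ($y\ne x$) are then linear forms in the exponents of $x$. By Carath\'eodory's theorem for cones, the same $r$ values are attained by non-negative real exponents of which at most $r$ are non-zero. The numbers $|v|_{yx}$, and those not involving $x$, are preserved as well. Do this for each letter in turn and discard the zero exponents. Each letter now appears in at most $r$ factors.

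\step \emph{Rounding.} Round each exponent up or down, keeping the integer totals $|v|_x$. This changes $|v|_{xy}$ by at most $r(|v|_x+|v|_y)$. By \eqref{eq:sort}, the original value is restored by multiplying, for each pair $\{x,y\}$, by a central element $[x,y]^e$ with $e\in\ZZ$ and $|e|\le r(|v|_x+|v|_y)$.

\step \emph{Correcting.} Treat the pairs with $e\neq0$ one at a time. Among the current factors with letter $x$ or $y$, take one with the largest exponent. Up to exchanging $x,y$ and changing the sign of $e$, it is $y^m$. There are $O(1)$ factors, so $m>0$ and $|e|=O(m)$. Write $e=cm+j$ with $0\le j<m$ and $c=O(1)$, and replace $y^m$ by
\[ x^{c+1}\,y^j\,x^{-1}\,y^{m-j}\,x^{-c}=y^m[x,y]^e. \]
This adds four factors, so their number stays bounded.

In the end $\theta(v)=y_1^{m_1}\cdots y_k^{m_k}$, where $k=O(1)$, the $m_i$ are integers bounded below by a constant, and $\sum m_i\omega(y_i)=\omega(v)$. Each factor has norm at most $m_i\omega(y_i)+O(1)$: by hypothesis if $m_i\ge0$, and by boundedness if $m_i<0$. Summing over $i$ proves the lemma.
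\end{proof}

\section{Generalities on virtually nilpotent groups}\label{sec:gen}

\subsection{Loop erasure}

This subsection follows \cite[\S2.1]{Bod}. A \emph{lasso} is a word which is not a simple path, although all its proper prefixes are. The set $X$ of lassos is finite. Each lasso factors uniquely as $x=ta$, where the \emph{stem} $t$ is a simple path and $a$ is a simple cycle. We treat $X$ as an alphabet, and define morphisms $\theta\colon X^*\to H$ and $\sigma\colon X^*\to\ZZ$ by
\[ \theta(x)=\bar t\,\bar a\,\bar t^{-1},\qquad \sigma(x)=\ell(a). \]
The point $p_x=\pi(\theta(x))/\sigma(x)=\bar t\cdot p(a)$ belongs to $P$.

A word $w\in S^*$ which is not a simple path begins with a unique lasso, say $w=taw'$. Record this lasso and repeat with $tw'$, until a simple path $u$ remains. The recorded lassos form a word $\tilde w=x_1\cdots x_l\in X^*$, and
\begin{equation}\label{eq:erase}
\bar w=\theta(\tilde w)\,\bar u,\qquad \ell(w)=\sigma(\tilde w)+\ell(u).
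\end{equation}
Each erasure can be undone, so $(\tilde w,u)$ determines $w$. Moreover, \emph{the stem of $x_i$ is a proper prefix of $x_{i+1}$}, since both are prefixes of the same word and only the former is a simple path.

If $\bar w\in H$, then $u$ is empty, and \eqref{eq:erase} gives
\begin{equation}\label{eq:speed}
\pi(\bar w)=\sum_i\sigma(x_i)\,p_{x_i}\in\ell(w)P.
\end{equation}
As $\pi$ is onto, it follows that no non-zero linear form is $\le0$ on $P$. Thus $0$ is an interior point of $P$ in $\RR^d$.

\subsection{Interior points of the polytope}

\begin{lemma}[Discount]\label{lem:discount}
Suppose $s\le2$. Fix $h\in H$ and an integer $\lambda>0$ such that $\pi(h)/\lambda$ is interior to $P$. Then there is $\delta>0$ with $\norm{h^m}\le(\lambda-\delta)m+O(1)$ for all $m\ge0$.
\end{lemma}

\begin{proof}
By Euclidean division, it suffices to find one $M>0$ with $\norm{h^M}<\lambda M$. For small rational $\varepsilon>0$, the point $(1+\varepsilon)\pi(h)/\lambda$ is a rational convex combination of points $g_i\cdot p(a_i)$, where $g_i\in G$ and the $a_i$ are simple cycles. Hence
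\[ \pi(h)=\sum_i c_i\,g_i\cdot\pi(\bar a_i)\quad\text{with }c_i\in\mathbb Q_{\ge0}\text{ and }\sum_i c_i\ell(a_i)<\lambda. \]
Take an integer $q>0$ with all $qc_i\in\ZZ$, and let $g=\prod_i g_i\bar a_i^{\,qc_i}g_i^{-1}$. For $q$ large we have $\norm g<\lambda q$. For $q$ sufficiently divisible to kill the torsion of $H/[H,H]$, we also have $h^q=gz$ with $z\in[H,H]$. Fix such a $q$. The element $z$ is central, and $\norm{z^m}=O(\sqrt m)$ by Theorem \ref{thm:gui}. So $\norm{h^{qm}}\le m\norm g+O(\sqrt m)<\lambda qm$ for large $m$.
\end{proof}

\subsection{Reduction to step $2$}

We use the same alphabet $S$ for $G$ and for its quotient $G/\gamma_3(H)$.

\begin{prop}\label{prop:transfer}
Suppose $s\ge3$. A geodesic of length $n$ in $G$ contains at most $O(n^{s/(s+2)})$ pairwise disjoint subwords which are not geodesic in $G/\gamma_3(H)$.
\end{prop}

\begin{proof}
Suppose that a geodesic $w$ of length $n$ contains $2m$ such subwords. We may assume that $m$ exceeds any fixed constant. Choose $m$ of them, each of length at most $n/m$, and call them $w_1,\dots,w_m$ from left to right.

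\step \emph{Shortening.} For each $i$ there is a word $v_i$ shorter than $w_i$ with $z_i=\bar w_i\bar v_i^{-1}\in\gamma_3(H)$. Let $g_i$ be the value of the prefix of $w$ preceding $w_i$. Replacing each $w_i$ by $v_i$, from right to left, yields a word $w'$ of length at most $n-m$ with
\[ \bar w=h\,\bar w',\qquad h=h_m\cdots h_1,\qquad h_i=g_iz_ig_i^{-1}. \]
Since $w$ is geodesic, $m\le\norm h$. We have $\norm{g_i}=O(n)$ and $\norm{z_i}=O(n/m)$. After conjugating $z_i$ by an element of a fixed transversal of $H$, we may assume that $g_i\in H$, with the same bounds.

\step \emph{Measuring the error.} Rescale the norm on $\hh$ by setting $|\xi|_n=\sum_jn^{-j}|\xi_j|$, and write $|g|_n=|\log g|_n$ for $g\in H$. Since $[V_i,V_j]\subseteq\bigoplus_{k\ge i+j}V_k$, we have
\[ |[\xi,\eta]|_n=O\big(|\xi|_n|\eta|_n\big)\quad\text{uniformly in }n\ge1. \]
Theorem \ref{thm:gui} gives $|g_i|_n=O(1)$. It also gives $|z_i|_n=O(m^{-3})$, because $\log z_i$ has no component in $V_1$ or $V_2$. From $\log h_i=e^{\operatorname{ad}\log g_i}\log z_i$ we get $|h_i|_n=O(m^{-3})$.

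In the Baker--Campbell--Hausdorff formula for $\log(gg')$, which is a finite sum, every term other than $\log g$ involves $\log g'$. Hence
\[ |gg'|_n\le|g|_n+O(|g'|_n)\quad\text{whenever }|g|_n,|g'|_n\le1. \]
Multiplying the $h_i$ one at a time, we find $|h|_n=O(m^{-2})$; all partial products have norm at most $1$ because $m$ is large. Thus $|(\log h)_j|=O(n^jm^{-2})$ for all $j$. As $m\le n$, Theorem \ref{thm:gui} yields
\[ m\le\norm h=O\big(nm^{-2/s}\big), \]
that is, $m=O(n^{s/(s+2)})$.
\end{proof}

\section{Proof of Theorem \ref{thm:crit}}\label{sec:main}

\step \emph{The exponential case.} Let $a\ne b$ be simple cycles with $p(a),p(b)$ on a common facet. Since $0$ is interior to $P$, some linear form $\varphi$ is at most $1$ on $P$ and equal to $1$ on this facet. By \eqref{eq:speed}, every word $w$ with value in $H$ satisfies $\ell(w)\ge\varphi(\pi(\bar w))$. Equality holds for $w\in\{a,b\}^*$, so these words are geodesics. Neither of $a,b$ is a prefix of the other, and both have length at most $|F|$. Therefore $\geod(m|F|)\ge2^m$.

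For the rest of the proof, each facet contains at most one element of $A(S)$. Call a pair of lassos $xy\in X^2$ \emph{costly} if $\pi(\theta(xy))/\sigma(xy)$ is interior to $P$. This point is a convex combination of $p_x$ and $p_y$ with positive coefficients. So if $xy$ is not costly, then $p_x$ and $p_y$ lie on a common facet.

\step \emph{For $s\le2$, geodesics have boundedly many costly pairs.} Enlarge $X$ to an alphabet $Y$ by adding, for each costly pair, a letter $\langle xy\rangle$ of value $\theta(xy)$. Assign the weights
\[ \omega(x)=\sigma(x),\qquad \omega(\langle xy\rangle)=\sigma(xy)-\delta. \]
For a small fixed $\delta>0$, the hypothesis of Lemma \ref{lem:powers} holds. For old letters this follows from $\theta(x)^m=\bar t\bar a^m\bar t^{-1}$, and for new letters from Lemma \ref{lem:discount}.

Let $w$ be a geodesic, with $\tilde w=x_1\cdots x_l$, and let $c$ be the number of indices $i$ for which $x_ix_{i+1}$ is costly. We can choose at least $c/2$ disjoint such pairs and read each as one letter of $Y$. Lemma \ref{lem:powers} and \eqref{eq:erase} give
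\[ \ell(w)=\norm{\bar w}\le\ell(w)-\delta c/2+O(1). \]
Hence $c$ is at most a constant $c_0$.

\step \emph{For $s\le2$, the growth is polynomial.} Let $x=ta$ and $y=t'b$ be consecutive letters of $\tilde w$, with $xy$ not costly. We claim that $x=y$ or $\ell(t')>\ell(t)$.

Suppose $\ell(t')\le\ell(t)$. Since $t$ is a prefix of $t'b$, we can write $t=t'b_1$ and $b=b_1b_2$. The rotated word $b_2b_1$ is a simple cycle, and $\theta(y)=\bar t\,\bar b_2\bar b_1\,\bar t^{-1}$. Thus $\bar t\cdot p(a)$ and $\bar t\cdot p(b_2b_1)$ lie on a common facet. As $F$ permutes the facets, our hypothesis forces $a=b_2b_1$. Then the lasso $y=tb_2$ is a prefix of the lasso $x=tb_2b_1$, so $x=y$. This proves the claim.

Stems have length less than $|F|$. By the claim, a subword of $\tilde w$ without costly pairs is a product of at most $|F|$ powers of letters. So $\tilde w$ is a product of at most $K=(c_0+1)|F|$ such powers. Since $(\tilde w,u)$ determines $w$, and there are finitely many simple paths $u$, we get $\geod(n)=O\big((n+1)^K\big)$.

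\step \emph{The case $s\ge3$.} The quotient $G/\gamma_3(H)$, with its subgroup $H/\gamma_3(H)$, has the same $F$, $A(S)$ and $P$. By the previous case, its geodesic growth $\geod'$ is polynomially bounded.

Let $w$ be a geodesic of $G$ of length at most $n$. Repeatedly cut off the shortest prefix which is not geodesic in the quotient. This writes
\[ w=u_1e_1\cdots u_ke_ku_{k+1}\qquad(e_i\in S), \]
where the words $u_i$ are geodesic in the quotient and the words $u_ie_i$ are not. Proposition \ref{prop:transfer} gives $k\le Cn^{s/(s+2)}$ for some constant $C$. Hence
\[ \geod(n)\le\sum_{k\le Cn^{s/(s+2)}}|S|^k\,\geod'(n)^{k+1}\preceq\exp\big(n^{s/(s+2)}\log n\big). \tag*{$\square$} \]

\section{The virtually Engel group}\label{sec:engel}

The subgroup $H=\langle a,a^t\rangle$ has index $2$ in $\vE$. It is nilpotent of step at most $3$, since $[a,a^t]$ is central modulo the center of $H$. The group $\vE$ maps onto $\ZZ^2\rtimes C_2$, with $t$ exchanging the coordinates and $a\mapsto(1,0)$, so $\pi(a),\pi(a^t)$ form a basis of $\ZZ^2$. The simple cycles are $a$, $a^{-1}$ and $tt$. Thus $P$ is the square with vertices $\pm\pi(a),\pm\pi(a^t)$, and $A(S)$ consists of its center and two opposite vertices. Theorem \ref{thm:crit} gives the upper bound in Theorem \ref{thm:inter}. The lower bound is independent of the previous sections.

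\subsection{Two invariants and an inequality}

Call a word $v\in S^*$ \emph{balanced} if its exponent sum in $a$ is zero and its number $k$ of letters $t$ is even. By the presentation, this property depends only on $\bar v$. For a balanced word, let the \emph{height} $y_i$ be the exponent sum of $a$ before the $i$-th letter $t$, and set $y_0=y_{k+1}=0$. Put
\[ u_i=(-1)^{i-1}y_i,\qquad N=\sum_{i=1}^ku_i,\qquad B=\sum_{i=1}^ku_i^3. \]

\begin{lemma}\label{lem:inv}
The numbers $N$ and $B$ depend only on $\bar v$.
\end{lemma}

\begin{proof}
Let $a$ and $t$ act on polynomials $f\in\RR[z]$ by
\[ (af)(z)=f(z+1),\qquad (tf)(z)=z^3-f(z). \]
We check the relations. Clearly $t^2=1$. Writing $T_q$ for the translation $f\mapsto f+q$, we have $aT_qa^{-1}=T_{aq}$ for all $q$, and $a^t=T_{q_0}a$ with $q_0=z^3-(z+1)^3$. So $[a,T_q]=[a^t,T_q]$ is the translation by $q(z)-q(z-1)$, and $[a,a^t]$ is the translation by $q_0(z-1)-q_0(z-2)$, which has degree $1$. Both triple commutators are therefore the translation by the same constant, which commutes with $a$ and $a^t$. Thus $\vE$ acts.

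Now $a^yta^{-y}$ sends $f$ to $(z+y)^3-f$. Hence $\bar v=\prod_{i=1}^k a^{y_i}ta^{-y_i}$ sends $0$ to $\sum_{i=1}^k(-1)^{i-1}(z+y_i)^3$. This polynomial has $z^2$-coefficient $3N$ and constant term $B$.
\end{proof}

For $0\le i\le k$, let $e_i=u_i+u_{i+1}$, and put $D=\sum_{e_i<0}|e_i|$. Since $|e_i|=|y_{i+1}-y_i|$ and $\sum e_i=2N$, we have
\begin{equation}\label{eq:length}
\ell(v)\ge k+\sum_{i=0}^k|e_i|=k+2N+2D.
\end{equation}

\begin{lemma}[Sums of cubes]\label{lem:cubes}
Suppose $N>0$, and let $Q=\frac12\sum_{i=0}^k|u_i^3+u_{i+1}^3|$. Then
\[ Q\ge N^3/k^2\qquad\text{and}\qquad B\ge Q-3DQ^{2/3}. \]
\end{lemma}

\begin{proof}
In the identity $x^3+y^3=(x+y)(x^2-xy+y^2)$, the last factor lies between $\frac14(x+y)^2$ and $3\max(x^2,y^2)$.

Merge the terms $i=0$ and $i=k$ of $Q$ using $|u_1^3|+|u_k^3|\ge|u_1^3+u_k^3|$. The $k$ numbers $u_1+u_k,e_1,\dots,e_{k-1}$ have sum $2N$, so convexity of $x\mapsto|x|^3$ gives
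\[ 8Q\ge|u_1+u_k|^3+\sum_{i=1}^{k-1}|e_i|^3\ge\frac{(2N)^3}{k^2}. \]
Next, $2Q$ is the total variation of the sequence $y_0^3,\dots,y_{k+1}^3$, which starts and ends at $0$. Hence $|u_i|^3\le Q$ for all $i$. Since $2B=\sum_{i=0}^k(u_i^3+u_{i+1}^3)$, we obtain
\[ Q-B=\sum_{e_i<0}|u_i^3+u_{i+1}^3|\le3Q^{2/3}D. \qedhere \]
\end{proof}

\subsection{The matching lower bound}

\begin{prop}\label{prop:zigzag}
Let $K\ge2$ be even, and let $m_1,\dots,m_K$ be positive integers with mean $m$. If $m^3\ge4K^2$ and $\sum m_i^3\le(K+1)m^3$, then
\[ w=a^{m_1}\,t\,a^{-(m_1+m_2)}\,t\,a^{m_2+m_3}\,t\cdots t\,a^{-(m_{K-1}+m_K)}\,t\,a^{m_K} \]
is a geodesic.
\end{prop}

\begin{proof}
The word $w$ is balanced, with $N=Km$, $B=\sum m_i^3$ and $\ell(w)=K+2N$. Suppose a shorter word $v$ has the same value. It is balanced, with the same $N$ and $B$ by Lemma \ref{lem:inv}. Let $k,D,Q$ be its other parameters. We have $k>0$ since $N>0$, and $k+2D<K$ by \eqref{eq:length}. Lemma \ref{lem:cubes} first gives
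\[ Q\ge K^3m^3/k^2\ge Km^3\ge(3K/2)^3, \]
and then
\[ B\ge Q\Big(1-\frac{2D}K\Big)\ge Q\,\frac kK\ge\frac{K^2m^3}{k}\ge\frac{K^2m^3}{K-1}>(K+1)m^3. \]
This contradicts the hypothesis.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:inter}]
Given an integer $j\ge1$, let $K=2j^6$ and $m=3j^4$, so that $m^3\ge4K^2$. Choose any integers $\delta_1,\dots,\delta_{K/2}\in[-j,j]$, and set $m_{2i-1}=m+\delta_i$ and $m_{2i}=m-\delta_i$. Then
\[ \sum m_i^3-Km^3=6m\sum\delta_i^2\le18j^{12}\le m^3. \]
Proposition \ref{prop:zigzag} provides $(2j+1)^{j^6}$ distinct geodesics of length $K+2Km\le14j^{10}$. Taking $j=\lfloor(n/14)^{1/10}\rfloor$ gives $\geod(n)\succeq\exp(n^{3/5}\log n)$.
\end{proof}

\section{Further questions}\label{sec:questions}

By Theorem \ref{thm:inter}, the exponent in Theorem \ref{thm:crit} and Proposition \ref{prop:transfer} is optimal for $s=3$. We do not know whether this persists. Our proof corrects the whole error at one end of the word, and in higher step it might be cheaper to spread the correction along the word.

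\textbf{Question A.} For $s\ge4$, is the bound $\exp(n^{s/(s+2)}\log n)$ attained? Is there any virtually nilpotent pair $(G,S)$ whose geodesic growth is subexponential but not $\preceq\exp(n^{3/5}\log n)$?

\begin{thebibliography}{BBES12}

\bibitem[Bis21]{Bis} A. Bishop, \emph{Geodesic growth in virtually abelian groups}, J. Algebra 573 (2021). arXiv:1908.07294.

\bibitem[BE22]{BE} A. Bishop and M. Elder, \emph{A virtually 2-step nilpotent group with polynomial geodesic growth}, Algebra Discrete Math. 33 (2022). arXiv:2007.06834.

\bibitem[Bod25]{Bod} C. Bodart, \emph{Intermediate geodesic growth in virtually nilpotent groups}, Groups Geom. Dyn. (2025), doi:10.4171/GGD/857. Numbering follows the corrected version of arXiv:2306.10381.

\bibitem[Bre14]{Bre} E. Breuillard, \emph{Geometry of locally compact groups of polynomial growth and shape of large balls}, Groups Geom. Dyn. 8 (2014). arXiv:0704.0095.

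\bibitem[BBE\v S12]{BBES} M. Bridson, J. Burillo, M. Elder and Z. \v Suni\'c, \emph{On groups whose geodesic growth is polynomial}, Internat. J. Algebra Comput. 22 (2012). arXiv:1009.5051.

\bibitem[Gia17]{Gia} V. Gianella, \emph{On the asymptotics of the growth of nilpotent groups}, PhD thesis, ETH Z\"urich, 2017. Cited after \cite{Bod}.

\bibitem[Gui73]{Gui} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France 101 (1973), 333--379.

\bibitem[HL23]{HL} E. Hakavuori and E. Le Donne, \emph{Blowups and blowdowns of geodesics in Carnot groups}, J. Differential Geom. 123 (2023).

\bibitem[Sto98]{Sto} M. Stoll, \emph{On the asymptotics of the growth of 2-step nilpotent groups}, J. London Math. Soc. (2) 58 (1998), 38--48.

\bibitem[Sto]{Sto2} M. Stoll, \emph{Coarse length can be unbounded in 3-step nilpotent Lie groups}, unpublished note.

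\end{thebibliography}
\end{document}
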